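# Exactness and error of the cluster variation method on and near disorder varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the cluster variation method gives the exact free energy on the disorder varieties of all two-dimensional models with finitely many spin states and positive finite-range weights, in every rectangular approximation containing the interaction. For an arbitrary plaquette model, the error of the plaquette approximation at a positive stationary point is bounded by a product of four local quantities, one for each corner. If the disorder criterion holds at $k$ corners, the free energy is therefore exact through order $k-1$ in every plaquette perturbation. For mirror-symmetric models the error is bounded above and below by multiples of the fourth power of the distance from the disorder variety, so the approximation is exact there and nowhere else. Counterexamples show that correlations can be wrong when $k=1$, and that the free energy can be wrong in three dimensions.

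## I. Introduction

The cluster variation method (CVM) [1,2] approximates the entropy of a lattice model by a combination of entropies of small clusters. On lattices with short loops its error is usually uncontrolled. Pelizzola [3] argued that the disorder varieties of two-dimensional models are an exception, and verified this for the zero-field Ising model with nearest-neighbour (NN), next-nearest-neighbour (NNN) and plaquette couplings. His argument, reviewed in Ref. [4], relies on a factorization of the Boltzmann distribution into cluster marginals. He also proposed a converse, noting that he had no rigorous proof.

The aim of this paper is to determine which quantities are exact, for which models, and how exactness is lost away from the variety. No factorization is assumed, and the couplings need not be small. The results are the following.

1. On a two-dimensional disorder variety, the global minimum of the CVM functional equals the exact free energy (Theorem 1).
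2. For any plaquette model, the error of the plaquette approximation is bounded by a product of four corner defects, computed from the CVM solution itself (Theorem 2). This gives conditions for exact correlations and response coefficients.
3. For mirror-symmetric models, the error is of exactly fourth order in the distance from the variety (Theorem 3). Exactness of the free energy alone thus forces the disorder criterion.

The paper is organized as follows. Secs. II and III define disorder varieties and the CVM and recall earlier work. Sec. IV proves exactness and gives the two counterexamples. Sec. V proves the error bounds and applies them to the model of Ref. [3]. Sec. VI contains the conclusions.

## II. Disorder varieties

Disorder points were discovered by Stephenson [5] in the triangular antiferromagnet. Enting [6] related them to growth models, and Ruján [7] to probabilistic cellular automata. Baxter [8] and Jaekel and Maillard [9] gave a local criterion, which I adopt as the definition.

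Let the spins of the square lattice take $q$ values. Each plaquette carries a weight $W(a,b,c,d)>0$, where $a,b$ are its lower left and lower right spins and $c,d$ its upper left and upper right spins. With $k_BT=1$, the free energy is $f=-\lim N^{-2}\ln Z_N$, where $Z_N$ is the partition function of an $N\times N$ square. A gauge transformation

$$\widetilde W=W\exp[f_0+\alpha(a,b)-\alpha(c,d)+\beta(a,c)-\beta(b,d)]\tag{1}$$

changes only boundary terms and replaces $f$ by $f-f_0$. The model satisfies the *disorder criterion at the corner $d$* if, in some gauge,

$$\sum_d\widetilde W(a,b,c,d)=1\quad\text{for all }a,b,c.\tag{2}$$

Summing the spins one at a time from the upper right then gives $f=f_0$. I measure the distance from the disorder variety by

$$\Delta(W)=\inf_{f_0,\alpha,\beta}\ \max_{a,b,c}\Big|\ln\sum_d\widetilde W\Big|.\tag{3}$$

The criterion can hold at several corners, with a different gauge for each. If it holds at one, invariance under a half turn gives two, and invariance under both axial mirrors gives all four.

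The definition extends to weights depending on the spins of an $m\times n$ rectangle $R$, with $d$ its upper right corner. The gauge terms are then differences $\alpha(\sigma_E)-\alpha(\sigma_{E'})$, where $E,E'\subset R$ are translates of each other.

Susceptibilities on particular disorder varieties, and expansions around them, were obtained by Dhar and Maillard [10] and by Georges and coworkers [11]. Independently, Pickard [12] constructed stationary random fields from plaquette distributions obeying conditional independence relations. Champagnat, Idier and Goussard [13] characterized the stationary fields that factorize over plaquettes, and Kim [14] built a variational ansatz from related conditions. These fields have the factorized form used in Ref. [3].

## III. The cluster variation method

Take the translates of an $m\times n$ rectangle $R$, with $m,n\ge2$, as maximal clusters. Let $A$ be $R$ without its right column, $B$ be $R$ without its top row, and $K=A\cap B$. Let $\mathcal P$ be the set of distributions $\rho$ on $R$ whose marginals agree on any two subsets that are translates of each other. The homogeneous CVM is defined by

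$$F(\rho)=-\langle\ln W\rangle_\rho-(S_R-S_A-S_B+S_K),\qquad f_{\rm CVM}=\min_{\mathcal P}F,\tag{4}$$

where $S_E$ is the entropy of the marginal on $E$. A gauge transformation shifts $F$ and $f$ by the same constant. Replacing $W$ by $We^{\varphi}$ changes each of $f$ and $f_{\rm CVM}$ by at most $\|\varphi\|=\max|\varphi|$.

In the plaquette approximation, $m=n=2$, denote the horizontal pair, vertical pair and site marginals by $h$, $v$ and $p$. At a stationary point with $\rho>0$, the Lagrange conditions say that

$$\widetilde W(a,b,c,d)=\frac{\rho(a,b,c,d)\,p(a)}{h(a,b)\,v(a,c)}\tag{5}$$

has the form (1). Averaging its logarithm over $\rho$ gives $f_0=F(\rho)$. Define the *corner defect*

$$\delta_d(\rho)=\max_{a,b,c}\left|\ln\frac{\rho(a,b,c)\,p(a)}{h(a,b)\,v(a,c)}\right|,\tag{6}$$

and define $\delta_a,\delta_b,\delta_c$ by reflection. Thus $\delta_d=0$ means that $b$ and $c$ are independent given $a$. At a positive stationary point, (5) gives $\Delta\le\delta_d$.

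For symmetric transfer matrices, the plaquette approximation is related to the variational bounds of Kramers and Wannier [15] and Baxter [16]. Schlijper [17] proved convergence of a hierarchy of approximations with one-dimensionally growing clusters. More recently, Midha and coworkers [18] controlled the corrections to belief propagation rigorously, assuming that loop contributions decay. Woolls and coworkers [19] reported a quadratic reduction of errors in a corner transfer matrix scheme with a stationary free energy. The bounds below concern a fixed level of the CVM and need no decay assumption.

I write $D(\cdot\|\cdot)$ for relative entropy, $I$ for mutual information, and $\|\rho-\rho'\|$ for the $\ell^1$ distance.

## IV. Exactness of the cluster variation method on disorder varieties

**Theorem 1.** *Let a positive weight on $R$ satisfy the disorder criterion, with transformed weight $w=\widetilde W$. Then $f_{\rm CVM}=f$. The minimizers are the $\rho\in\mathcal P$ satisfying*

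$$\rho=w\,\rho_A\,\rho_B/\rho_K,\tag{7}$$

*and each obeys $\rho\ge(\min w)^{mn}$.*

A weight on $R$ is also a weight on any larger rectangle with the same upper right corner, so the theorem covers all larger clusters. In particular, it proves the equality of the $2\times L$ free energies observed numerically in Ref. [3].

*Proof.* Since $R=A\cup B\cup\{d\}$, adding and subtracting $S_{A\cup B}$ in (4) gives

$$F(\rho)-f=D(\rho\,\|\,w\rho_{A\cup B})+I(A\setminus K;\,B\setminus K\mid K).\tag{8}$$

Both terms are nonnegative, and both vanish exactly when (7) holds. Equation (7) is a stationary analogue of the forward recursions of the dynamical CVM [20]. It remains to prove that it has a solution in $\mathcal P$.

*Positivity.* Let $\rho\in\mathcal P$ satisfy (7), and put $\kappa=\min w$. I claim that any configuration of $\ell$ consecutive sites in the top row has probability at least $\kappa^\ell$, given the spins in $B$.

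Use induction on $\ell$ and, for fixed $\ell$, on the distance of the segment from $d$. If the segment contains $d$, removing $d$ costs a factor of at least $\kappa$. Otherwise, by (7), its law given $B$ equals its law given $K$. Now translate both the segment and $K$ one step to the right. The translate of $K$ lies in $B$, so this law is an average of laws already bounded. This proves the claim. Translating each row in turn to the top gives $\rho\ge\kappa^{mn}$.

*A fixed point problem.* Choose an orthonormal basis of single-spin functions that contains the constant. A *monomial* is a nonempty product of nonconstant basis functions at distinct sites. Assign a number $x_\chi$ to each translation class $\chi$ of monomials that fits in $A$ or in $B$.

Read as expectation values, these numbers determine $\rho_A$ and $\rho_B$. The conditions $\rho_A,\rho_B\ge0$ define a compact polytope $\mathcal Q$. Its interior contains $x=0$, which corresponds to the uniform distribution.

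Let $\rho^x$ be the right side of (7), set to zero where $\rho_K=0$. It is continuous on $\mathcal Q$ and has marginals $\rho_A,\rho_B$. Each class $\chi$ has exactly one placement in $R$ that touches both the top row and the right column. Let $\Gamma(x)_\chi$ be its expectation under $\rho^x$. Every other placement lies in $A$ or $B$ and has expectation $x_\chi$. Classes that fit in neither $A$ nor $B$ have only one placement. Hence $\Gamma(x)=x$ implies $\rho^x\in\mathcal P$.

*Existence.* Replace $w$ by $w_t=(1-t)/q+tw$, with $0\le t\le1$. By positivity, $\Gamma_t$ has no fixed point on the boundary of $\mathcal Q$.

At $t=0$ the positivity bound reads $\rho\ge q^{-mn}$, so the only fixed point is $x=0$. To first order around it, $\rho^x$ is a function on $A$ plus a function on $B$. This is orthogonal to the placements defining $\Gamma$, so $\Gamma_0$ has zero derivative there. The Brouwer degree of $x-\Gamma_t(x)$ is therefore 1 at $t=0$, and by homotopy invariance also at $t=1$. A fixed point exists. ∎

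Two examples show the limits of this result.

**Correlations need not be exact.** For Ising spins take

$$w=\tfrac12\,[1+d\,(\theta_1a+\theta_2bc)],\qquad\theta_1,\theta_2>0,\quad\theta_1+\theta_2<1.\tag{9}$$

Order the sites row by row. The entropy density of a translation-invariant state is the entropy of one spin given all earlier ones [21]. The equilibrium states are therefore those in which this conditional law is $w$. If $x$ is the last site of a finite set $E$, their moments obey

$$\langle\sigma_E\rangle=\theta_1\langle\sigma_{E\setminus x}\,\sigma_{x-e_1-e_2}\rangle+\theta_2\langle\sigma_{E\setminus x}\,\sigma_{x-e_1}\sigma_{x-e_2}\rangle,\qquad\langle\sigma_\emptyset\rangle=1.$$

This system is a contraction in the supremum norm with nonnegative coefficients. Its bounded solution is thus unique and nonnegative.

Colour the site $(x_1,x_2)$ by $x_1-x_2$ modulo 3. Reversing the spins of any two colours preserves the system. Since $a,b,c$ have different colours, their one-spin and two-spin moments vanish. On the other hand, applying the recursion at $c$, then $b$, then $a$ gives $\langle abc\rangle\ge\theta_1^2\theta_2>0$. So $b$ and $c$ are not independent given $a$. By (7), no minimizer of the plaquette functional equals the exact plaquette marginal.

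**The free energy need not be exact in three dimensions.** Place independent fair bits $\xi_x$ on $\mathbb Z^3$, and let $E=\{0,1,2\}^3\setminus\{(1,1,1)\}$. Define a spin with $2^{26}$ states by $\sigma_x=(\xi_{x+t})_{t\in E}$.

A cube, a face, an edge and a site of this field contain $64$, $48$, $36$ and $26$ distinct bits. The entropy of the cube approximation is therefore

$$(64-3\cdot48+3\cdot36-26)\ln2=2\ln2.$$

The top corner of a cube contains exactly one bit not seen by the other seven corners, so its conditional entropy is $\ln2$.

Mix the cube marginal with a fraction $\epsilon$ of the uniform distribution, and call the result $\rho_\epsilon$. Take as the weight the conditional probability of the top corner under $\rho_\epsilon$. This weight is positive and satisfies the disorder criterion, with $f=0$. Yet $F(\rho_\epsilon)\to-\ln2$ as $\epsilon\to0$, so $f_{\rm CVM}<f$ for small $\epsilon$.

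## V. Error of the plaquette approximation near disorder varieties

From now on $m=n=2$. The first result needs neither a symmetry nor the disorder criterion.

**Theorem 2.** *Let $W>0$, and let $\rho\in\mathcal P$ be a stationary point of $F$ with all entries at least $\kappa>0$. There is a constant $C$, depending only on $q$ and $\kappa$, such that*

$$|F(\rho)-f|\le C\,\delta_a\delta_b\delta_c\delta_d.\tag{10}$$

*Moreover, for every $\rho'\in\mathcal P$,*

$$F(\rho')-F(\rho)\ge C^{-1}\|\rho'-\rho\|^2-C\min\{\delta_a\delta_b+\delta_c\delta_d,\ \delta_a\delta_c+\delta_b\delta_d\}^2.\tag{11}$$

The proof compares distributions on a ladder of $N$ columns, with bottom row $X$ and top row $Y$. Let $\lambda$ be the Markov chain of columns in which every plaquette has law $\rho$. Let $\pi$ be the Markov chain on one row with pair law $h$. Put

$$g_X=\ln(\lambda_X/\pi),\quad g_Y=\ln(\lambda_Y/\pi),\quad\gamma_X=\delta_c\delta_d,\quad\gamma_Y=\delta_a\delta_b.$$

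For any distribution $\nu$ on the ladder, define

$$D_X=D(\nu\|\lambda)-D(\nu_X\|\lambda_X)\ge0,\qquad G_X=\langle g_X\rangle_\nu,$$

and similarly $D_Y$ and $G_Y$. The value of $C$ may change from line to line, but it never depends on $N$.

Let $\mathcal W(\nu,\nu')$ be the least expected number of differing columns over all couplings of $\nu$ and $\nu'$. For a single row, count sites instead. I use Marton's inequality [22]. If $\mu$ is a possibly inhomogeneous Markov chain of length $N$, and any two rows of each transition matrix are within total variation distance $1-\eta$, then for every $\nu$

$$\mathcal W(\nu,\mu)\le\eta^{-1}\sqrt{N\,D(\nu\|\mu)/2}.\tag{12}$$

The weights $\rho/v$ defining $\lambda$ lie in $[\kappa,1]$. Consequently, if $\lambda$ is conditioned on one row or on some columns, the remaining chains have $\eta\ge\kappa$ in either direction. The same bound holds for $\pi$.

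**Lemma 1.** *Changing one spin changes $g_X$ by at most $C\gamma_X$. Also $0\le\langle g_X\rangle_\lambda\le CN\gamma_X^2$. The same statements hold for $Y$.*

*Proof.* Define row vectors $u_a(c)=v(a,c)/p(a)$ and matrices $M_{ab}(c,d)=\widetilde W(a,b,c,d)$, with $\widetilde W$ given by (5). With $\mathbf 1$ the column of ones,

$$e^{g_X(x)}=u_{x_1}M_{x_1x_2}\cdots M_{x_{N-1}x_N}\mathbf 1.$$

We have $u_aM_{ab}\mathbf 1=1$. By (6), $M_{ab}\mathbf 1$ equals $\mathbf 1$ entrywise up to factors between $e^{-\delta_d}$ and $e^{\delta_d}$. Likewise $u_aM_{ab}$ equals $u_b$ up to factors between $e^{-\delta_c}$ and $e^{\delta_c}$.

The entries of each $M$ lie in $[1/C,C]$. By Birkhoff's theorem [23], these matrices contract the Hilbert projective metric by a uniform factor smaller than one, so the errors add up as a geometric series. A left partial product $l$ ending at spin $a$, normalized by $l\mathbf 1=1$, is therefore $u_a+O(\delta_c)$. A right partial product $r$ starting at spin $b$, normalized by $u_br=1$, is $\mathbf 1+O(\delta_d)$. For $M=M_{ab}$ the normalizations give

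$$lMr=1+(l-u_a)(M\mathbf 1-\mathbf 1)+(u_aM-u_b)(r-\mathbf 1)+(l-u_a)M(r-\mathbf 1)=1+O(\gamma_X).$$

This number is also at least $1/C$, so its logarithm is $O(\gamma_X)$.

An interior spin enters only two consecutive matrices $M,M'$. We have $lMM'r=(lM\mathbf 1)(l'M'r)$, where $l'$ is the next normalized left product, and both factors have the form just estimated. An end spin involves only one such factor. This proves the first statement.

Next, $\langle g_X\rangle_\lambda=D(\lambda_X\|\pi)\ge0$, while $\langle g_X\rangle_\pi\le0$. Hence, by (12),

$$D(\lambda_X\|\pi)\le C\gamma_X\,\mathcal W(\lambda_X,\pi)\le C\gamma_X\sqrt{N\,D(\lambda_X\|\pi)},$$

which gives the second statement. Exchanging the rows gives the result for $Y$. ∎

**Lemma 2.** *For every $\nu$, $\ \mathcal W(\nu,\lambda)\le C\sqrt{N(D_X+D_Y)}$.*

This is a transport version of the block factorization of entropy of Caputo and Parisi [24]. The direct proof below uses block contraction in the manner of Dobrushin and Shlosman [25].

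*Proof.* Put $\varepsilon=\sqrt{N(D_X+D_Y)}$. Call a Markov kernel $P$ *admissible* if it preserves $\lambda$, is $C$-Lipschitz for $\mathcal W$, and satisfies $\mathcal W(\nu,\nu P)\le C\varepsilon$. By the triangle inequality and convexity, products and averages of boundedly many admissible kernels are admissible. It suffices to find an admissible $P$ with Lipschitz constant $1/2$, since then

$$\mathcal W(\nu,\lambda)\le C\varepsilon+\tfrac12\mathcal W(\nu,\lambda).$$

Let $P_Y$ resample the whole top row from $\lambda(\cdot\,|X)$. Inequality (12), applied for each $X$, and Jensen's inequality give $\mathcal W(\nu,\nu P_Y)\le C\varepsilon$.

Let $U$ be the heat-bath update of a set of pairwise nonadjacent spins in the top row. It is 3-Lipschitz, because a discrepancy spreads only to the neighbouring columns. Also $P_YU=P_Y$, so $\mathcal W(\nu,\nu U)\le4\,\mathcal W(\nu,\nu P_Y)$. Thus $U$ is admissible, and the same holds for the bottom row.

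Fix an integer $\ell\ge4(1+2/\kappa)$. For $0\le j<\ell$, freeze the columns congruent to $j$ modulo $\ell$, and let $B_j$ resample all the others from $\lambda$. Consider two configurations that differ in one column. If this column is not frozen, their images under $B_j$ have the same law. If it is frozen, the images are at distance at most $1+2/\kappa$, because the discrepancy decays geometrically into the two adjacent blocks. The average over $j$ of these distances is at most $1/4$.

Let $U_j$ be one sweep over the unfrozen spins, made of four admissible updates: the even and the odd sites of each row. The blocks evolve independently. One sweep gives each block configuration probability at least $1/C$. So for some $t$ depending only on $q$ and $\kappa$, the law of each block under $U_j^t$ is within total variation distance $1/(16\ell)$ of its law under $B_j$.

A one-column discrepancy affects at most two blocks, each of length less than $\ell$. Replacing $B_j$ by $U_j^t$ for both configurations therefore adds at most $4\ell/(16\ell)=1/4$ to the distance. The kernel $P=\ell^{-1}\sum_jU_j^t$ is admissible and has Lipschitz constant $1/2$. ∎

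*Proof of Theorem 2.* Put $s^2=(D_X+D_Y)/N$. The two lemmas give

$$|G_X|\le CN\gamma_X(s+\gamma_X),\qquad|G_Y|\le CN\gamma_Y(s+\gamma_Y).\tag{13}$$

Consider the matrix

$$T(x,y)=\frac{\lambda(x,y)}{\pi(x)}=u_{x_1}(y_1)\prod_{i<N}\widetilde W(x_i,x_{i+1},y_i,y_{i+1}).$$

Up to a bounded boundary factor, it is the row transfer matrix of $\widetilde W$. Its largest eigenvalue $\Lambda_N$ therefore satisfies $-N^{-1}\ln\Lambda_N\to f-F(\rho)$.

The variational principle for a positive matrix states that $-\ln\Lambda_N$ is the minimum, over $\nu$ with $\nu_X=\nu_Y$, of

$$\Psi(\nu)=\Big\langle\ln\frac{\nu(y|x)}{T(x,y)}\Big\rangle_\nu=D(\nu\|\lambda)-D(\nu_X\|\pi).$$

For such $\nu$,

$$\Psi=D_X-G_X=D_Y-G_Y.\tag{14}$$

These expressions are symmetric in the two rows, so assume $\gamma_X\le\gamma_Y$. Put $s_X^2=D_X/N$. By (13) and (14),

$$s^2=2s_X^2+(G_Y-G_X)/N\le2s_X^2+C\gamma_Y(s+\gamma_Y).$$

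Hence $s\le C(s_X+\gamma_Y)$, and

$$|\Psi/N-s_X^2|\le C\gamma_X(s_X+\gamma_Y).$$

Completing the square gives $\Psi/N\ge-C\gamma_X\gamma_Y$ for every allowed $\nu$.

For the opposite bound take $\nu=\nu_0(x)\lambda(y|x)$, with $\nu_0$ a stationary distribution of the kernel $\lambda(y|x)$. Then $\nu_X=\nu_Y$ and $s_X=0$, so $\Psi/N\le C\gamma_X\gamma_Y$. This proves (10).

To prove (11), let $\nu$ be the ladder chain built from $\rho'$. The entropy of either row is at most that of the Markov chain with the same pair law. Using also $f_0=F(\rho)$, both $D_X-G_X$ and $D_Y-G_Y$ are at most $N[F(\rho')-F(\rho)]+O(1)$. Averaging the two and applying (13),

$$F(\rho')-F(\rho)+O(1/N)\ge\tfrac14s^2-C(\gamma_X+\gamma_Y)^2.$$

Each column belongs to at most two plaquettes, so $\mathcal W(\nu,\lambda)\ge(N-1)\|\rho'-\rho\|/4$. By Lemma 2, $s\ge\|\rho'-\rho\|/C$. Letting $N\to\infty$ gives (11) with the first entry of the minimum. Exchanging rows and columns gives the second. ∎

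**Corollary.** *Suppose $W_0$ satisfies the disorder criterion at $k\ge1$ corners. For $W=W_0e^\varphi$, with $\varphi$ any function of the four spins,*

$$|f_{\rm CVM}(W)-f(W)|\le C(W_0)\,\|\varphi\|^k.\tag{15}$$

*If $k\ge2$, the minimizer at $W_0$ is unique, and it is the plaquette marginal of every translation-invariant equilibrium state. Moreover, $f_{\rm CVM}$ is analytic near $W_0$, and $f$ has the same Taylor expansion through order $k-1$.*

Three corners thus give the exact susceptibility and specific heat, understood as second-order coefficients of $f$. Four corners also give the exact third-order coefficients.

*Proof.* Theorem 1 gives the bound $2\|\varphi\|$. This settles the case $k=1$, and the case where $\varphi$ is not small.

Let $k\ge2$, and let $\rho_0$ minimize the functional $F_0$ of $W_0$. By Theorem 1, $\rho_0$ is positive and $k$ of its defects vanish. Any two corners lie in different rows or in different columns, so the minimum in (11) is zero. Hence

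$$F_0(\rho')-F_0(\rho_0)\ge\|\rho'-\rho_0\|^2/C.$$

This gives uniqueness and a positive definite Hessian.

A minimizer $\rho$ for $W$ satisfies $F_0(\rho)-F_0(\rho_0)\le\|\varphi\|\,\|\rho-\rho_0\|$, so $\|\rho-\rho_0\|\le C\|\varphi\|$. For small $\varphi$ it is therefore uniformly positive and stationary, and $k$ of its defects are $O(\|\varphi\|)$. Now (10) gives (15).

Analyticity follows from the implicit function theorem. Finally, (15) shows that $f$ is differentiable at $W_0$, with derivative $-\langle\varphi\rangle_{\rho_0}$. Every translation-invariant equilibrium state defines a tangent to $f$, so its plaquette marginal is $\rho_0$. ∎

I now turn to the converse.

**Theorem 3.** *Suppose $W(a,b,c,d)=W(b,a,d,c)=W(c,d,a,b)$ and $|\ln W|\le J$. There is a constant $C$, depending only on $q$ and $J$, such that*

$$C^{-1}\Delta(W)^4\le f_{\rm CVM}-f\le C\,\Delta(W)^4.\tag{16}$$

*Furthermore, $f_{\rm CVM}=f$ if and only if the disorder criterion holds.*

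*Proof.* Let $\rho$ be a minimizer, which need not be symmetric. Let $\delta$ be its largest defect.

*A trial state.* Build a Markov chain of columns on the ladder, whose plaquettes have alternately the law $\rho$ and its left-right mirror image. Next build a Markov chain of rows, whose consecutive pairs have alternately this ladder law and its up-down mirror image. Call the resulting distribution on the $N\times N$ square $Q_N$, with $N$ even. By the symmetry of $W$, its energy per plaquette is $-\langle\ln W\rangle_\rho$.

In the ladder, the two horizontal neighbours $a,a'$ of a spin of type $b$ are drawn independently from $\rho(\cdot\,|b,d)$. Put $I_b=I(a;a'\mid b)$, and define $I_a,I_c,I_d$ likewise. Condition each spin of a row on its two predecessors. The entropy per site of the bottom row is then at most $S_h-S_p-\frac12(I_a+I_b)+o(1)$, and the top row obeys the same bound with $I_c+I_d$.

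Up to $o(1)$, the entropy per site of $Q_N$ is the ladder entropy per column, $S_R-S_v$, minus the average of the two row entropies per site. Let $\mu_N$ be the Boltzmann distribution. The free energy functional of $Q_N$ equals $-\ln Z_N+D(Q_N\|\mu_N)$, so

$$f_{\rm CVM}-f\ge\tfrac14(I_a+I_b+I_c+I_d)+\limsup_NN^{-2}D(Q_N\|\mu_N).\tag{17}$$

*Positivity.* Under $Q_N$ there are $N^2/4$ disjoint plaquettes with law $\rho$. Let $n_\sigma$ count those in a given configuration $\sigma$. Under $\mu_N$, each of them takes the value $\sigma$ with probability at least $\kappa_0=q^{-4}e^{-18J}$, given all other spins. Hence $\langle e^{-n_\sigma}\rangle_{\mu_N}\le e^{-\kappa_0N^2/8}$. The entropy inequality

$$-\langle n_\sigma\rangle_{Q_N}\le D(Q_N\|\mu_N)+\ln\langle e^{-n_\sigma}\rangle_{\mu_N}$$

and (17) then give $\rho(\sigma)\ge\kappa_0/2-4(f_{\rm CVM}-f)$.

We always have $f_{\rm CVM}-f\le2\Delta\le2(J+\ln q)$. If $f_{\rm CVM}-f>\kappa_0/16$, both the error and $\Delta$ lie in $[1/C,C]$, and (16) follows. In the remaining case $\rho\ge\kappa_0/4$, so $\rho$ is stationary and Theorem 2 applies.

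*Lower bound.* Given $b$, the probability that $a=a'$ exceeds its value for independent variables by

$$\sum_{a,d}\rho(d|b)\,[\rho(a|b,d)-\rho(a|b)]^2.$$

(A similar sum of squares underlies the lumpability theorem of Burke and Rosenblatt [26].) For some $b$ this sum is at least $\delta_c^2/C$, and Pinsker's inequality gives $I_b\ge\delta_c^4/C$. The other corners are treated in the same way. By (17) and (10),

$$\delta^4/C\le f_{\rm CVM}-f\le C\delta^4.\tag{18}$$

Since $\Delta\le\delta$, this proves the lower bound in (16). If the error vanishes, then $\delta=0$ and the weight (5) satisfies (2). The reverse implication is Theorem 1.

*Upper bound.* It remains to show $\delta\le C\Delta$. For $t>\Delta$, the weight $W$ is gauge equivalent to $W_0e^\varphi$, where $W_0$ satisfies (2) and $\|\varphi\|\le t$. Let $\rho_0$ be a minimizer for $W_0$. Equation (8) for $W_0$ and Pinsker's inequality give

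$$0\le F(\rho_0)-F(\rho)\le-\delta_d^2/C+t\,\|\rho-\rho_0\|.\tag{19}$$

Thus $\delta_d^2\le Ct$. By the symmetry of $W$ the same argument applies at each corner, so $\delta^4\le Ct^2$.

Now bound the middle expression in (19) from below by (11):

$$\delta_d^2/C\le C\delta^4+t\,\|\rho-\rho_0\|-\|\rho-\rho_0\|^2/C\le Ct^2.$$

Again this holds at each corner. Letting $t\downarrow\Delta$ and using (18) completes the proof. ∎

As an application, consider the Ising model of Ref. [3]. Its weight is $W=e^V$, with

$$V=\tfrac12J_1(ab+cd+ac+bd)+J_2(ad+bc)+J_4\,abcd.$$

If the disorder criterion holds, then $k=4$. The minimizer is then unique, and so has all the symmetries of $W$. Averaging the gauge in (5) over spin reversal and the exchange $b\leftrightarrow c$ reduces it to a single parameter $\tau$. The NN terms become $\tau\,d(b+c)+(J_1-\tau)\,a(b+c)$.

Put $L=J_2+J_4$ and $z=e^{-f}$. Condition (2) for $b=-c$ and for $b=c=\pm a$ reads

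$$z=e^{-J_4}+e^{J_4-2J_2},\qquad z\,e^{\mp2J_1-J_2}-e^{L}=e^{-L\mp4\tau}.$$

Multiplying the last two equations gives the known relation [3,6]

$$\cosh2J_1=\frac{e^{2J_4}\cosh4J_2+e^{-2J_2}}{e^{2J_2}+e^{2J_4}}.\tag{20}$$

A real $\tau$ also requires the two left sides to be positive. Given (20), their product is positive, and their sum has the sign of $e^{-2J_2}-e^{2J_4}\sinh4J_2$. This is positive for $J_2\le0$. For $J_2>0$, Eq. (20) forces $e^{2J_4}\sinh2J_2\ge1$, and the sum is negative. By Theorem 3, *the plaquette free energy is exact precisely on the branch $J_2\le0$ of (20), and is strictly too large for all other couplings.*

Let $c_1,c_2,c_4$ be the NN, NNN and plaquette correlations of the minimizer. Near this branch each defect is comparable to $|c_2-c_1^2|$. By (18), the error is then bounded above and below by multiples of $(c_2-c_1^2)^4$. By the Corollary, all Taylor coefficients of $f$ through third order are exact on the branch, including those involving a magnetic field.

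For example, the Hessian of $F$ in $(c_1,c_2,c_4)$ is $\Sigma^{-1}-2e_1e_1^{T}/(1-c_1^2)$. Here $\Sigma$ is the covariance matrix under $\rho$ of the three symmetrized spin products whose means are $c_1,c_2,c_4$. On the branch, $c_2=c_1^2$ and $\Sigma_{11}=(1+c_4-2c_1^2)/4$. Inverting this rank-one perturbation gives the exact specific heat per site,

$$\mathcal C=\mathrm{Var}_\rho(V)+\frac{4\,\mathrm{Cov}_\rho(V,ab)^2}{1-c_4}.\tag{21}$$

## VI. Conclusions

I have proved that every rectangular CVM approximation containing the interaction gives the exact free energy on a two-dimensional disorder variety. In the plaquette approximation, the error at a positive stationary point is controlled by the product of the four corner defects. One corner satisfying the disorder criterion gives the exact free energy, two give the plaquette correlations, three the linear response, and four the next order. For mirror-symmetric models, the disorder variety is exactly the set where the approximation gives the right free energy, and the error grows as the fourth power of the distance from it. The counterexamples show that the statement of Ref. [3] cannot be extended to all correlations of all disorder models, nor to three dimensions.

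The theorems assume finitely many spin states and strictly positive weights, and their constants are not optimized. The converse is proved only for the plaquette approximation and under both mirror symmetries. Its extension to larger clusters remains open.
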